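\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathsf g}
\newcommand{\tw}{\mathsf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Conservation laws of isotropic nonlinear elasticity]{The complete list of local conservation laws of isotropic nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knowles and Sternberg derived the path-independent integrals of elasticity from Noether's theorem, and their work raised the question of whether other conservation laws exist. In this paper we answer it for compressible, homogeneous, isotropic hyperelastic materials in three dimensions, both in statics and in dynamics. We allow smooth currents that depend on derivatives of any finite order. The stored energy is an arbitrary real analytic function whose moduli at the identity satisfy $\mu>0$ and $\lambda+\mu>0$; no genericity is assumed. We prove that every conservation law comes from a point symmetry. Elastostatics has exactly $12$ independent laws and elastodynamics has exactly $16$, unless the energy satisfies an Euler homogeneity relation. In that case there are $13$ or $16$ static laws and $17$ or $18$ dynamic laws, which we list. The proof rests on the fact that no choice of the higher elastic constants removes the resonant interaction of small waves.
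\end{abstract}

\maketitle

\section{Introduction}

A homogeneous hyperelastic body is described by a stored energy $W(F)$, where $F=\nabla u$ is the gradient of the deformation $u$. Its equilibria and its motions satisfy, respectively,
\begin{equation}\label{field}
\Div DW(\nabla u)=0,\qquad u_{tt}=\Div DW(\nabla u).
\end{equation}
These are Euler--Lagrange equations, so their variational symmetries produce conservation laws. Rigid motions of space give linear and angular momentum. Translations of the body give the Eshelby tensor $WI-F^TDW$, and with it the $J$-integral of fracture mechanics \cite{Es,Ri}. If the material is isotropic, rotations of the body give the $L$-integral. This makes $12$ static laws. In dynamics, the energy and the motion of the centre of mass bring the number to $16$.

A conservation law need not come from a transformation of the variables $(t,x,u)$. Its current may contain derivatives of any order, and the associated symmetry is then a generalized one. Linear elasticity has infinitely many laws of this kind. In this paper we show that none of them has a counterpart in the isotropic nonlinear theory.

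\subsection{Previous contributions on the conservation laws of elasticity}
The earlier results closest to ours are the following.
\begin{itemize}
\item G\"unther \cite{Gu} and Knowles and Sternberg \cite{KS} applied a restricted form of Noether's theorem to elastostatics, and Fletcher \cite{Fl} did so for linear elastodynamics. The completeness statements in \cite{KS,Fl} concern a restricted class of point transformations. A recent account of the nonlinear integrals, including those of homogeneous energies, is in \cite{GT}.
\item Edelen \cite{Ed} and Olver \cite{Ol1} pointed out that such statements do not exclude further laws. Olver gave general conditions for variational and generalized symmetries of homogeneous elastostatics \cite{Ol1}, and found new first order laws in the linear isotropic case \cite{Ol2}.
\item \c Suhubi \cite{Su} used exterior forms to study nonlinear elastodynamics with an arbitrary energy, for currents of low differential order.
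\item Classifications with no bound on the order are known for some other nonlinear field equations. Examples are the symmetries of the vacuum Einstein equations \cite{AT}, and the symmetries and conservation laws of the incompressible Navier--Stokes \cite{GY} and Euler \cite{Sh} equations.
\end{itemize}

\subsection{The problem}
As far as we know, these works leave the following question open.

\smallskip
\noindent\textit{Given an isotropic hyperelastic material, what are all the local conservation laws of \eqref{field}, with no restriction on their order?}
\smallskip

There are two difficulties. First, the answer is wanted for each given $W$, and the materials used in practice are far from generic. For a neo-Hookean material, for instance, the characteristic polynomial has a repeated factor with constant coefficients. Second, the static characteristic variety at $F=I$ is a triple conic, on which three waves can resonate only if they are collinear.

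\subsection{Answer to the problem and ideas of the proof}
Isotropy implies that
\begin{equation}\label{LH}
\Lambda(r,\xi):=D^2W(I)(r\otimes\xi,r\otimes\xi)=a|r|^2|\xi|^2+b(r\cdot\xi)^2 .
\end{equation}
If $F=I$ is stress free, then $a=\mu$ and $b=\lambda+\mu$ in terms of the Lam\'e moduli. We assume that $W$ is real analytic and that $a,b>0$. We say that $W$ \textit{has degree $p$} if
\begin{equation}\label{degree}
F:DW(F)-p\,W(F)=w_0+w_1\det F
\end{equation}
for some constants $w_0,w_1$. There is at most one such $p$, because $a\ne0$.

We prove that every conservation law is, up to a trivial one, the Noether law of a point symmetry (Theorem \ref{point}). We then find all these symmetries (Theorem \ref{list}). The number of independent laws is as follows.
\[
\begin{array}{l|c|c}
\text{stored energy}&\text{statics}&\text{dynamics}\\ \hline
\text{no degree}&12&16\\
p=3,\ w_1=0,\quad\text{or}\quad p=0,\ w_0=0&16&17\\
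p=-2&13&18\\
\text{any other case of \eqref{degree}}&13&17
\end{array}
\]

A semicontinuity argument reduces the question to an algebraic problem at the single state $F=I$. There, the leading symbol of a conservation law must be compatible with the interaction of small waves. In dynamics we use two shear waves that generate a longitudinal wave, an interaction described by Jones and Kobett \cite{JK}. In statics we use four waves with complex frequencies, and we compute their interaction in terms of the elastic constants of order at most four.

The principle that resonant interactions obstruct additional invariants is that of Zakharov and Schulman \cite{ZS}, and it is a classical analogue of the Coleman--Mandula argument \cite{CM}. Multilinear symbols are used as in the symbolic method for evolution equations (see \cite{SW}), and expansions in nilpotent parameters as in \cite{RS}.

\subsection{Structure of the paper}
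Section \ref{prelim} fixes the setting. In Section \ref{reduction} we state the algebraic problem and deduce Theorem \ref{point} from its solution, which is given in Section \ref{algebra}. In Section \ref{sec-list} we obtain the list of conservation laws. Section \ref{examples} contains examples, and Section \ref{concl} some remaining questions. An appendix gives a Taylor expansion used in the text.

\section{Isotropic hyperelasticity and its conservation laws}\label{prelim}

\subsection{The field equations}
Let $\mathcal O\subset GL^+(3,\R)$ be a connected open set that contains $I$ and is invariant under left and right multiplication by $SO(3)$.

\smallskip
\noindent\textbf{Assumption}: $W:\mathcal O\to\R$ is real analytic, $W(RFR')=W(F)$ for all $R,R'\in SO(3)$, and the constants in \eqref{LH} satisfy $a>0$ and $b>0$.
\smallskip

In statics we put $y=x$, $m=3$, $\varrho=0$. In dynamics we put $y=(t,x)$, $m=4$, $\varrho=1$. The Lagrangian and the field equations are
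\[
L=W(\nabla u)-\tfrac{\varrho}{2}|u_t|^2,\qquad E:=\Div DW(\nabla u)-\varrho u_{tt}=0 .
\]
The covector dual to $y$ is $z=\xi$ or $z=(\tau,\xi)$, and $\sigma_F(z)$ is the principal symbol of $E$. At $F=I$ it is
\[
\sigma(z)=(a|\xi|^2-\varrho\tau^2)I+b\,\xi\xi^T .
\]
All products, including $|\xi|^2=\xi\cdot\xi$, are extended bilinearly to complex vectors.

Let $y^0=t$ in dynamics and $y^0=x^3$ in statics. In statics we restrict $F$ to the dense open set where $\sigma_F(dx^3)$ is invertible; this is all of $\mathcal O$ if $W$ is elliptic. The equations can then be solved for $\partial_0^2u$. The manifold $\mathcal E$ of infinite jets of solutions has the \textit{internal coordinates} $y$, $u$, and those derivatives of $u$ that contain $\partial_0$ at most once.

\subsection{Conservation laws and characteristics}
A \textit{conservation law} is an $m$-tuple of smooth functions $P^i$ of finitely many jet variables, defined on an open set, with $D_iP^i=0$ on $\mathcal E$. Here $D_i$ is the total derivative. The law is \textit{trivial} if it locally agrees on $\mathcal E$ with a current whose divergence vanishes identically.

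Express $P$ in internal coordinates. Then $D_iP^i$ is a combination of the components of $E$ and of their derivatives in the directions other than $y^0$. Integration by parts gives an $\R^3$-valued function $Q$ of the internal coordinates such that $Q\cdot E$ is identically a total divergence. This is the \textit{characteristic} of the law. For a system in solved form, as here, a law is trivial if and only if its characteristic is zero (\cite{MA}, \cite[Theorem 4.26]{Ol3}).

Let $\ell_E$ and $\ell_Q$ be the linearizations of $E$ and $Q$. Since $\ell_E$ is formally self-adjoint, the variational derivative of $Q\cdot E$ gives the identity
\begin{equation}\label{det}
\ell_E(Q)+\ell_Q^*(E)=0 ,
\end{equation}
which also holds off $\mathcal E$.

A vector field $X=\zeta^i(y,u)\partial_{y^i}+\eta(y,u)\cdot\partial_u$ changes the Lagrangian by $\delta_XL=X^{(1)}L+L\,D_i\zeta^i$, where $X^{(1)}$ is its first prolongation. By Noether's identity,
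\begin{equation}\label{Qpoint}
Q=\eta-\zeta^iu_i
\end{equation}
is a characteristic if and only if $\delta_XL$ is a null Lagrangian \cite[Section 4.4]{Ol3}.

\subsection{The elastic constants}\label{constants}
For a matrix $H$, let $\delta=\tr H$, let $e$ be its symmetric part, and write its antisymmetric part as $v\mapsto\omega\times v$. For $H=r\otimes\xi$ we have $\delta=r\cdot\xi$ and $\omega=\frac12\xi\times r$.

Put $F=I+H$ and $U=\sqrt{F^TF}$. Near $I$, the energy is an analytic function of the elementary symmetric functions $\theta_1,\theta_2,\theta_3$ of the eigenvalues of $U-I$. We have $|F|^2=3+2\theta_1+\theta_1^2-2\theta_2$ and $\det F=1+\theta_1+\theta_2+\theta_3$. So there are constants such that
\begin{equation}\label{expansion}
\begin{aligned}
W={}&\text{const}+\kappa\det F+\tfrac\alpha2|F|^2+\beta\theta_1+\tfrac\gamma2\theta_1^2+c\,\theta_1\theta_2+d_1\theta_2^2+d_2\theta_1\theta_3\\
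&+\theta_1^2(c'\theta_1+c''\theta_2+c'''\theta_1^2)+O(|H|^5).
\end{aligned}
\end{equation}
The first two terms do not contribute to $E$, and we omit them when we compute with the field equations. We have $\theta_2=\frac12(\delta^2-|e|^2)+O(|H|^3)$ and $\theta_3=\det e+O(|H|^4)$. By Appendix \ref{app},
\begin{equation}\label{theta}
\theta_1=\delta+|\omega|^2+\tfrac12\omega\cdot(e-\delta I)\omega+\tfrac14|(e-\delta I)\omega|^2-\tfrac14|\omega|^4+O(|H|^5).
\end{equation}
It follows that $a=\alpha+\beta/2$ and $b=\gamma-\beta/2$. The cubic and quartic parts of $W$ are
\begin{align}
W_3&=\tfrac\beta2\,\omega\cdot e\omega+b\,\delta|\omega|^2-\tfrac c2\,\delta|e|^2+\text{const}\cdot\delta^3,\label{W3}\\
W_4&=\tfrac\beta4|e\omega|^2+\tfrac b2|\omega|^4-\tfrac c2|\omega|^2|e|^2+\tfrac{d_1}4|e|^4\pmod\delta .\label{W4}
\end{align}
We call $W$ \textit{exceptional} if $\beta=c=d_1=0$. In that case we shall need the finer formula
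\begin{equation}\label{W4exc}
W_4=\tfrac b2|\omega|^4+\delta\left(\tfrac b2\,\omega\cdot e\omega+d_2\det e\right)\pmod{\delta^2}.
\end{equation}

For a form $f$ of degree $n$, we write $f(H_1,\dots,H_n)$ for the coefficient of $t_1\cdots t_n$ in $f(\sum t_jH_j)$. If $\delta_1=\delta_2=0$, then \eqref{W3} gives
\begin{equation}\label{W3pol}
W_3(H,H_1,H_2)=\beta\big[\omega_1\cdot e\omega_2+\omega\cdot(e_1\omega_2+e_2\omega_1)\big]+\delta\big[2b\,\omega_1\cdot\omega_2-c\,e_1:e_2\big].
\end{equation}

\subsection{The inverse material}\label{inverse}
In statics, the interchange of $x$ and $u$ carries the variational problem of $W$ into that of $W^*(F)=\det F\;W(F^{-1})$; see Shield \cite{Sd}. It is a point transformation. So it carries conservation laws to conservation laws, and Noether laws of vector fields to Noether laws of vector fields.

The identity
\[
W^*(I+s\,r\otimes\xi)=(1+s\,r\cdot\xi)\,W\Big(I-\frac{s}{1+s\,r\cdot\xi}\,r\otimes\xi\Big)
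\]
shows that $W^*$ has the same $a$ and $b$ as $W$. By \eqref{expansion}, $\alpha,\beta,\kappa$ are the partial derivatives of $W$ at $I$ with respect to $\mathsf n=\frac12|F|^2$, $\Theta=\tr U$ and $J=\det F$. Put $\Pi=\frac12\Theta^2-\mathsf n$. The same invariants of $F^{-1}$ are $(\Pi^2-2\Theta J)/(2J^2)$, $\Pi/J$ and $1/J$. Differentiating in $\Theta$, we get
\begin{equation}\label{betastar}
\beta^*=8\alpha+3\beta=8a-\beta .
\end{equation}

\section{Reduction to an algebraic problem at the undeformed state}\label{reduction}

\subsection{Interacting waves and admissible symbols}
A \textit{wave} is a pair $(z,r)$ with $\sigma(z)r=0$. Its entries are taken in $\C$ or, at one point of Section \ref{statics}, in $\C[\varepsilon]/(\varepsilon^2)$.

Take waves $(z_j,r_j)$, $j=1,\dots,n$, with $n=2$ or $3$. For $K\subset\{1,\dots,n\}$ put $z_K=\sum_{j\in K}z_j$, and write $z$ for the total sum and $\xi$ for its spatial part. Suppose that $\sigma(z_K)$ is invertible whenever $|K|\ge2$. Let $\epsilon_j$ be commuting parameters with $\epsilon_j^2=0$, and let $\epsilon_K=\prod_{j\in K}\epsilon_j$. The equation $E=0$ has a unique solution
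\begin{equation}\label{Phi}
u=x+\sum_{K\neq\emptyset}\epsilon_K\,\Phi_K\exp(z_K\cdot y),\qquad\Phi_{\{j\}}=r_j .
\end{equation}
Its last coefficient is multilinear in the amplitudes and has the form
\[
\Phi(r_1,\dots,r_n)=-\sigma(z)^{-1}N(r_1,\dots,r_n).
\]
With $H_j=r_j\otimes\xi_j$ and $H_{ij}=\Phi(r_i,r_j)\otimes(\xi_i+\xi_j)$, the source $N$ is given, for every vector $\chi$, by
\begin{align}
\chi\cdot N(r_1,r_2)&=W_3(\chi\otimes\xi,H_1,H_2),\label{N2}\\
\chi\cdot N(r_1,r_2,r_3)&=W_4(\chi\otimes\xi,H_1,H_2,H_3)+\sum_{\rm cyc}W_3(\chi\otimes\xi,H_{12},H_3).\label{N3}
\end{align}

For a matrix polynomial $S$ we put $S^*(z)=S(-z)^T$.

\begin{definition}\label{admissible}
A complex $3\times3$ matrix polynomial $S(z)$, homogeneous of degree $k\ge1$, is \textbf{admissible} if
\begin{itemize}
\item[(i)] $\sigma S+S^*\sigma=0$, and
\item[(ii)] for $n=2,3$, the expression
\begin{equation}\label{pole}
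S(z)\Phi(r_1,\dots,r_n)-\sum_{j=1}^n\Phi(r_1,\dots,S(z_j)r_j,\dots,r_n)
\end{equation}
equals a polynomial in the $z_j$, the $r_j$ and, if $n=3$, the $\Phi(r_i,r_j)$.
\end{itemize}
\end{definition}

By (i), $S(z)$ preserves $\ker\sigma(z)$, so \eqref{pole} makes sense. By (ii), \eqref{pole} stays bounded when $z$ approaches the characteristic variety, provided that for $n=3$ the sums of pairs stay away from it. The admissible symbols of degree $k$ form a vector space, on which $SO(3,\C)$ acts. The \textit{translations} $(c^iz_i)I$ are admissible.

\begin{theorem}\label{alg}
In statics, assume that $\beta\neq8a$. Then every admissible symbol is a translation if $k=1$, and has the form $Z\sigma$, with $Z$ a matrix polynomial, if $k\ge2$.
\end{theorem}

We prove this in Section \ref{algebra}. First we derive its main consequence.

\subsection{Every conservation law comes from a point symmetry}

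\begin{theorem}\label{point}
In statics and in dynamics, the characteristic of any conservation law is locally of the form \eqref{Qpoint}.
\end{theorem}

The proof uses three lemmas. Let $\mathcal M_F$ be the graded module of row vectors of polynomials in $z$, modulo the rows of $\sigma_F(z)$. Represent a derivative $\partial^Iu^\nu$ by $z^I$ times the $\nu$-th basis row. Then $u$ and its internal derivatives give a basis of $\mathcal M_F$. Tensor products are taken over $\R$, and $z_j$ acts on the $j$-th factor.

\begin{lemma}\label{inj}
For $n\ge2$, multiplication by $\det\sigma_F(z_1+\dots+z_n)$ is injective on $\mathcal M_F^{\otimes n}$ when $F=I$. In each fixed degree it is injective for all $F$ in a dense open set.
\end{lemma}

We give a derivative of order $j\ge1$ the \textit{weight} $j-1$.

\begin{lemma}\label{poly}
A characteristic of order at most $k$, $k\ge1$, is locally a polynomial of weight at most $k-1$ in the derivatives of order at least two, with coefficients that are smooth in $(y,u,Du)$.
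\end{lemma}

Write $u=Fx+\phi$. Consider sums $\hat Q=Q_1+Q_2+Q_3$, where $Q_n$ is a constant coefficient polynomial in the internal derivatives of $\phi$ of order at least one, homogeneous of degree $n$ and of weight $k-1$. Let $\mathfrak a_k(F)$ be the space of those $\hat Q$ that satisfy \eqref{det} modulo terms of degree at least four in $\phi$. For $k=1$ it contains the $m$-dimensional space of all $c^i\phi_i$.

\begin{lemma}\label{atI}
Under the hypothesis of Theorem \ref{alg}, $\dim\mathfrak a_1(I)=m$, and $\mathfrak a_k(I)=0$ for $k\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{point}]
The conclusion is a system of differential identities for $Q$, so it suffices to prove it on a dense open set. In statics, Section \ref{inverse} therefore allows us to replace $W$ by $W^*$. By \eqref{betastar} we may thus assume that $\beta\ne8a$.

The space $\mathfrak a_k(F)$ is the kernel of a finite matrix that depends analytically on $F\in\mathcal O$. Hence $\dim\mathfrak a_k(F)\le\dim\mathfrak a_k(I)$ on a dense open set. On this set, by Lemma \ref{atI}, $\mathfrak a_k(F)=0$ if $k\ge2$, and $\mathfrak a_1(F)$ consists of the $c^i\phi_i$.

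Let $Q$ be a characteristic of order at most $k$, and apply Lemma \ref{poly}. Let $\bar Q$ be its part of weight $k-1$, with $(y,u)$ frozen at a point. Differentiation in the explicit variables $y,u$ does not raise the weight. So the terms of weight $k+1$ in \eqref{det} show that $\bar Q$ also satisfies \eqref{det}. Expand $\bar Q$ about an affine map with spatial gradient $F$; its velocity plays no role, since $E$ does not contain $u_t$. The Taylor terms of degrees one to three form an element of $\mathfrak a_k(F)$, and
\[
Q_1=\sum_{|I|=k}\frac{\partial Q}{\partial u_I}\,\phi_I .
\]

If $k\ge2$, then $Q_1=0$ on a dense set, hence everywhere, and $Q$ has order at most $k-1$. By induction we reach $k=1$. In that case we obtain
\[
\partial Q^\nu/\partial u^{\nu'}_i=-\zeta^i\delta^\nu_{\nu'}
\]
for some functions $\zeta^i(y,u,Du)$. Given $\nu'$, choose $\nu\ne\nu'$. Then
\[
\partial\zeta^i/\partial u^{\nu'}_j=-\partial^2Q^\nu/\partial u^\nu_i\,\partial u_j^{\nu'}=0\qquad\text{(no sum)}.
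\]
Thus $\zeta^i$ depends only on $(y,u)$, which gives \eqref{Qpoint}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inj}]
Write $z=(z^0,z')$, with $z^0$ dual to $y^0$. The module $\mathcal M_I$ is free of rank six over $\R[z']$, and the eigenvalues of $z^0$ on it are the roots of $\det\sigma$. So $\mathcal M_I^{\otimes n}$ is free over $\R[z'_1,\dots,z'_n]$. The eigenvalues of our operator are the numbers $\det\sigma(z_1+\dots+z_n)$, where each $z_j$ lies over $z'_j$ in the complex characteristic variety $\Sigma$.

The components of $\Sigma$ are nondegenerate quadric cones in $\C^m$, with $m\geq3$. So each component of $\Sigma^n$ is a product of such cones, and the sum map to $\C^m$ is a submersion at its general point. The subset of $\Sigma^n$ on which $\sum z_j\in\Sigma$ therefore has dimension less than $n(m-1)$. Hence no eigenvalue vanishes for general $(z'_1,\dots,z'_n)$, and the operator is injective.

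In a fixed degree, the matrix of the operator in the internal basis is meromorphic in $F\in\mathcal O$ and regular at $I$. A maximal minor that is nonzero at $I$ is nonzero on a dense open set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
We work on $\mathcal E$, where \eqref{det} reads $\ell_E(Q)=0$. Let $u_A$ run over the internal derivatives of order at least one. Let $\partial_A=\partial/\partial u_A$, and let $\mathsf e^A\in\mathcal M_F$ be the corresponding basis element. For a list $\mathbf A$ of such indices, $\partial_{\mathbf A}$ is the product of the derivatives, $\mathsf e^{\mathbf A}$ is the tensor product, and $\wt\mathbf A$ is the total weight.

For $l\ge0$, let $\mathcal F^n_l$ be the space of functions $f$ such that $\partial_{\mathbf A}f=0$ whenever $\mathbf A$ has length at most $n$ and $\wt\mathbf A>l$. Put
\[
[f]^n_l=\sum\partial_{\mathbf A}f\;\mathsf e^{\mathbf A}\in\mathcal M_F^{\otimes n},
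\]
the sum being over the lists of length $n$ and weight $l$. We claim that $D_i\mathcal F^n_l\subset\mathcal F^n_{l+1}$, and that
\begin{equation}\label{symbolrule}
[D_if]^n_{l+1}=(z_1+\dots+z_n)_i\,[f]^n_l\qquad\text{for }f\in\mathcal F^n_l\cap\mathcal F^{n-1}_{l-1},\quad l\ge1 .
\end{equation}

Indeed, $D_if=\partial_{y^i}f+u_i\cdot\partial_uf+\sum_Bg_{iB}\,\partial_Bf$, and the first two terms lie in $\mathcal F^n_l$. The function $g_{iB}=D_iu_B$ is a polynomial of weight $\wt B+1$ in the higher derivatives, with coefficients depending on $F$. Its linear part represents the product of $\mathsf e^B$ with the $i$-th component of $z$. By Leibniz's rule, $\partial_{\mathbf A}(g_{iB}\partial_Bf)$ is a sum of terms $\partial_{\mathbf A'}g_{iB}\;\partial_{\mathbf A''}\partial_Bf$.
\begin{itemize}
\item If $\mathbf A'$ is empty, the term vanishes for $\wt\mathbf A>l$.
\item If $\mathbf A'$ is not empty, the term vanishes unless $\wt\mathbf A'\le\wt B+1$ and $\wt\mathbf A''+\wt B\le l$. So it vanishes for $\wt\mathbf A>l+1$.
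\item If $\mathbf A'$ has length at least two and $f\in\mathcal F^{n-1}_{l-1}$, the same count shows that the term vanishes for $\wt\mathbf A>l$.
\end{itemize}
In weight $l+1$ only the linear part of $g_{iB}$ remains. This proves the claim.

We now show by induction that $Q\in\mathcal F^n_{k-1}$ for all $n$. This is true for $n=1$. Let $n\ge2$ and $Q\in\mathcal F^{n-1}_{k-1}$. Since $Q$ has finite order, $Q\in\mathcal F^n_l$ for some $l$. Suppose that $l\ge k$. We have
\[
0=\ell_E(Q)=\sigma_F^{ij}D_iD_jQ+h^jD_jQ,
\]
where the matrices $h^j$ have weight one. Apply $\partial_{\mathbf A}$, with $\mathbf A$ of length $n$ and weight $l+2$. Since $D_iD_jQ\in\mathcal F^{n-1}_{l+1}$ and $D_jQ\in\mathcal F^n_{l+1}\cap\mathcal F^{n-1}_l$, the only surviving terms are those in which all derivatives fall on $D_iD_jQ$. By \eqref{symbolrule},
\[
\sigma_F(z_1+\dots+z_n)\,[Q]^n_l=0 .
\]
Multiply by the adjugate matrix and use Lemma \ref{inj}. We find that $[Q]^n_l=0$ on a dense set, hence everywhere. So $Q\in\mathcal F^n_{l-1}$, and we repeat the argument until $l=k-1$.

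In particular, all derivatives of $Q$ of order $k$ in the variables of positive weight vanish. So $Q$ is locally a polynomial in these variables, of weight at most $k-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{atI}]
Let $\hat Q\in\mathfrak a_k(I)$ and write $Q_1=S(\partial)\phi$. The linear part of \eqref{det} is condition (i) of Definition \ref{admissible}.

Evaluate \eqref{det} on the solution \eqref{Phi}. Terms of degree at least four vanish there, so $\hat Q$ solves the equation linearized at that solution. It is a combination of the functions $\epsilon_K\exp(z_K\cdot y)$, and its coefficient for $K=\{j\}$ is $S(z_j)r_j$. A linearized solution of this form is determined by these $n$ coefficients, because the other matrices $\sigma(z_K)$ are invertible. So $\hat Q$ equals the derivative of \eqref{Phi} with respect to $(r_j)$ in the direction $(S(z_j)r_j)$. Comparing the coefficients of $\epsilon_1\cdots\epsilon_n$ gives (ii).

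Thus $S$ is admissible and Theorem \ref{alg} applies. The symbol $S$ has degree at most one in $z^0$, while $\sigma$ has degree two with invertible leading coefficient. So $S=Z\sigma$ forces $S=0$. After subtracting some $c^i\phi_i$ when $k=1$, we therefore have $Q_1=0$.

Regard $Q_n$ as a triple of symmetric tensors in $\mathcal M_I^{\otimes n}$. The quadratic part of \eqref{det}, taken modulo the linearized equations, now reads $\sigma(z_1+z_2)Q_2=0$. Lemma \ref{inj} gives $Q_2=0$. In the same way the cubic part gives $Q_3=0$.
\end{proof}

\section{The classification of admissible symbols}\label{algebra}

In this section we prove Theorem \ref{alg}. Throughout, $S$ is admissible of degree $k$.

\subsection{Elastodynamics: two shear waves and a longitudinal wave}
Put $\Delta_S=a|\xi|^2-\tau^2$ and $\Delta_P=(a+b)|\xi|^2-\tau^2$. Then
\begin{equation}\label{invdyn}
\sigma^{-1}=\frac{\Delta_PI-b\,\xi\xi^T}{\Delta_S\Delta_P}.
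\end{equation}
We use real frequencies with $\tau>0$. On the cone $\Delta_S=0$, the matrix $S$ preserves $\xi^\perp$. On the cone $\Delta_P=0$, we have $S\xi=q\,\xi$ for a function $q$.

Take two shear waves, with $\xi_j=\rho_jn_j$, $|n_j|=1$, $\rho_j>0$, $\tau_j=\sqrt a\,\rho_j$ and $r_j\perp n_j$. Let $\varkappa=\sqrt{a/(a+b)}$, so that $0<\varkappa<1$. Fix $\xi$ with $|\xi|=2\varkappa$, and a plane containing $\xi$, with unit normal $h$. The decompositions $\xi=\xi_1+\xi_2$ in this plane with $\rho_1+\rho_2=2$ form an ellipse. Along it, $z=z_1+z_2$ is a fixed point of the cone $\Delta_P=0$. At one vertex of the ellipse,
\begin{equation}\label{vertex}
n_2=-n_1,\qquad\rho_1=1+\varkappa,\qquad\rho_2=1-\varkappa .
\end{equation}

Put $\Psi(r_1,r_2)=\xi\cdot N(r_1,r_2)$. Multiply \eqref{pole} by $\Delta_P(z)$ and approach the ellipse. We get
\begin{equation}\label{three}
q(z)\,\Psi(r_1,r_2)=\Psi(Sr_1,r_2)+\Psi(r_1,Sr_2).
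\end{equation}
The vectors $v_j=h\times n_j$ and $h$ form a basis of $n_j^\perp$. Let $\vartheta$ be the angle between $n_1$ and $n_2$. For $r_j=v_j$ we have $\omega_j=\frac12\rho_jh$ and $e_1:e_2=\frac12\rho_1\rho_2\cos2\vartheta$. Formula \eqref{W3pol}, with $H=\xi\otimes\xi$, gives
\begin{equation}\label{PsiVV}
\Psi(v_1,h)=\Psi(h,v_2)=0,\qquad\Psi(v_1,v_2)=\tfrac12\rho_1\rho_2|\xi|^2\,(b-c\cos2\vartheta).
\end{equation}
Since $b\neq0$ and $\vartheta$ is not constant, $\Psi(v_1,v_2)$ has finitely many zeros on the ellipse, whatever the value of $c$. By continuity, we may cancel it from the identities below.

\smallskip
\noindent\textbf{First step}: \textit{After subtracting a translation if $k=1$, we have $q=0$, and $S$ is antisymmetric on $\xi^\perp$ on the shear cone.}

Let $k\ge2$. In the chosen plane, write $v_j\cdot S(z_j)v_j=\rho_j^k\,g(\varphi_j)$, where $\varphi_j$ is the polar angle of $n_j$. From \eqref{three} and \eqref{PsiVV},
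\begin{equation}\label{ellipse}
\rho_1^k\,g(\varphi_1)+\rho_2^k\,g(\varphi_2)=q(z).
\end{equation}
Differentiate along the ellipse at the vertex \eqref{vertex}. There $\dot\rho_j=0$ and $\dot\varphi_j=1/\rho_j$. The direction of $\xi$ in the plane is arbitrary, so
\[
(1+\varkappa)^{k-1}g'(\varphi)+(1-\varkappa)^{k-1}g'(\varphi+\pi)=0\qquad\text{for all }\varphi .
\]
This equation and its shift by $\pi$ give $g'=0$. Since $\rho_1^k+\rho_2^k$ is not constant on the ellipse, \eqref{ellipse} then gives $g=0$ and $q=0$. The plane was arbitrary, so $v\cdot Sv=0$ for every shear polarization $v$.

Let $k=1$, and write $S=\tau S_0+S_1(\xi)$. Using both signs of $\tau$ on both cones, we see that $S_0$ and $S_1(\xi)$ preserve the line of $\xi$ and the plane $\xi^\perp$. So $S_0$ is scalar, and $S_1(\xi)\xi$ is a linear form times $\xi$. After subtracting a translation we have $S_0=0$, $S_1(\xi)\xi=0$ and $\xi^TS_1(\xi)=0$. The trilinear form $\chi\cdot S_1(\xi)r$ is then alternating, which proves the assertion.

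\smallskip
\noindent\textbf{Second step}: \textit{$S$ vanishes on $\ker\sigma$.}

On the shear cone we now have $Sr=\nu(\xi)\,n\times r$, with $n=\xi/|\xi|$ and $\nu$ positively homogeneous of degree $k$. With $\nu_j=\nu(\xi_j)$, this means that $S(z_j)v_j=\nu_jh$ and $S(z_j)h=-\nu_jv_j$. Equation \eqref{three} for the pairs $(v_1,h)$ and $(h,v_2)$ reads
\[
\nu_1\Psi(h,h)=\nu_2\Psi(v_1,v_2),\qquad\nu_2\Psi(h,h)=\nu_1\Psi(v_1,v_2).
\]
Hence $\nu_1^2=\nu_2^2$. At the vertex this says that $(1+\varkappa)^{2k}\nu(n)^2=(1-\varkappa)^{2k}\nu(-n)^2$ for every unit vector $n$. Using also $-n$, we get $\nu=0$.

On both cones the columns of $\Delta_PI-b\,\xi\xi^T$ lie in $\ker\sigma$. The real half-cones are Zariski dense in the complex ones, so $S(\Delta_PI-b\,\xi\xi^T)$ is divisible by $\Delta_S\Delta_P$. By \eqref{invdyn}, $S\sigma^{-1}$ is a polynomial, necessarily zero if $k=1$. This proves Theorem \ref{alg} in dynamics.\qed

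\subsection{Elastostatics: four complex waves}\label{statics}
Now
\begin{equation}\label{invstat}
\sigma^{-1}=\frac{I}{a|\xi|^2}-\frac{b\,\xi\xi^T}{a(a+b)|\xi|^4},\qquad\sigma^{-1}\xi=\frac{\xi}{(a+b)|\xi|^2}.
\end{equation}
For a null vector $\xi\ne0$, the kernel of $\sigma(\xi)$ is $\xi^\perp$, which contains $\xi$. On $\xi^\perp$, the map $r\mapsto\xi\times r$ has kernel and image $\C\xi$. For a null vector $\xi_j$ we use a basis of $\xi_j^\perp$ given by
\[
\g_j=\xi_j,\qquad\xi_j\times\tw_j=2\xi_j .
\]
Both waves have $\delta_j=0$. The wave $\g_j$ has $\omega_j=0$ and $e_j=\xi_j\otimes\xi_j$. The wave $\tw_j$ has $\omega_j=\xi_j$.

Let $\mathcal H_l$ be the space of forms of degree $l$ restricted to the null cone. The cone is a normal variety, so a homogeneous function that is regular on it away from the vertex is the restriction of a form.

By (i), $S\sigma^{-1}=-\sigma^{-1}S^*$. The double pole in this identity shows that $S(\xi)$ preserves $\C\xi$ on the cone. Let $q,q'\in\mathcal H_k$ be the eigenvalues of $S$ on $\C\xi$ and on $\xi^\perp/\C\xi$.

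For three null vectors put $s_1=\xi_2\cdot\xi_3$, $s_2=\xi_1\cdot\xi_3$ and $s_3=\xi_1\cdot\xi_2$. The triple is \textit{resonant} if
\[
s_1+s_2+s_3=0,\qquad s_1s_2s_3\ne0 .
\]
All such values of the $s_j$ occur. Since $\det(\xi_1,\xi_2,\xi_3)^2=2s_1s_2s_3$, a resonant triple is a basis. Its sum $\xi$ is null, and rescaling $\xi_1$ gives nearby triples with $|\xi|^2\ne0$. We call a resonant triple \textit{general} if it avoids the zeros of finitely many nonzero polynomials in $(s_1,s_2)$, namely those that appear below. At a resonant triple we put
\[
\Psi(r_1,r_2,r_3)=\xi\cdot N(r_1,r_2,r_3),\qquad\text{and we set}\qquad d=2d_1-\frac{c^2}{a+b}.
\]

We shall use the following three lemmas.

\begin{lemma}\label{eval}
Let $(\xi_1,\xi_2,\xi_3)$ be resonant.
\begin{itemize}
\item[(a)] The evaluations at $\xi_1,\xi_2,\xi_3,\xi$ are linearly independent on $\mathcal H_l$ if $l\ge2$. On $\mathcal H_1$ their only relation, up to a factor, is $f(\xi)=\sum f(\xi_j)$.
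\item[(b)] Let $f_0,\dots,f_3\in\mathcal H_l$ satisfy $f_0(R\xi)=\sum_{j=1}^3f_j(R\xi_j)$ for all $R\in SO(3,\C)$. Then the $f_j$ are all zero if $l\ge2$, and all equal if $l=1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{four}
We have $\Psi(\g_1,\g_2,\g_3)=d\,(s_1^4+s_2^4+s_3^4)$. If $d=0$, then $\Psi$ vanishes when two of its arguments are of type $\g$, and
\begin{equation}\label{GTT}
\Psi(\g_1,\tw_2,\tw_3)=(4a-\beta)\Big(\frac{\beta}{8a}-\frac{c}{2(a+b)}\Big)s_1^3-\frac{\beta(8a-\beta)}{8a}\,s_1s_2s_3 .
\end{equation}
\end{lemma}

Since $\beta\ne8a$, it follows that $\Psi$ can vanish identically only if $W$ is exceptional. For exceptional materials we use instead, for $v\in\C^3$ and $r_j\in\xi_j^\perp$,
\[
\psi(v;r_2,r_3)=b\,(v\cdot\omega_2)(v\cdot\omega_3)+d_2\det(v\otimes v,e_2,e_3),
\]
where $\det$ is polarized as in Section \ref{constants}. In particular, $\psi(v;\g_2,\g_3)=d_2\det(v,\xi_2,\xi_3)^2$.

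\begin{lemma}\label{exc}
Let $W$ be exceptional, and let $r_j\in\xi_j^\perp$ for $j=2,3$. Near a resonant triple,
\begin{equation}\label{exc1}
\Phi(\g_1,r_2,r_3)=-\frac{\psi(\xi_1;r_2,r_3)}{(a+b)|\xi|^2}\,\xi .
\end{equation}
Moreover, for any first wave, with entries in $\C$ or in $\C[\varepsilon]/(\varepsilon^2)$,
\begin{equation}\label{exc2}
\xi\cdot N(r_1,r_2,r_3)=\delta_1\,\psi(\xi;r_2,r_3)+|\xi|^2\cdot(\text{a function regular at resonance}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{alg} in statics]
Fix a general resonant triple. All the relations below also hold on its $SO(3,\C)$-orbit. Put
\[
B(r_2,r_3)=\begin{cases}\Psi(\g_1,r_2,r_3)&\text{if $W$ is not exceptional},\\ \psi(\xi_1;r_2,r_3)&\text{if $W$ is exceptional}.\end{cases}
\]
By Lemma \ref{four} and the definition of $\psi$, one of the following holds.
\begin{itemize}
\item[(A)] $B(\g_2,\g_3)\ne0$. This is the case if $d\ne0$, or if $W$ is exceptional and $d_2\ne0$.
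\item[(B)] $B(\g_2,\cdot)=B(\cdot,\g_3)=0$ and $B(\tw_2,\tw_3)\neq0$. This holds in all other cases.
\end{itemize}

Multiply \eqref{pole} by $|\xi|^4$ and approach resonance. By \eqref{invstat},
\begin{equation}\label{double}
q(\xi)\Psi(r_1,r_2,r_3)=\Psi(Sr_1,r_2,r_3)+\Psi(r_1,Sr_2,r_3)+\Psi(r_1,r_2,Sr_3).
\end{equation}
If $W$ is not exceptional, we put $r_1=\g_1$ here. If $W$ is exceptional, we put $r_1=\g_1$ in \eqref{pole}, multiply by $|\xi|^2$ and use \eqref{exc1}. In both cases we obtain
\begin{equation}\label{Brel}
\big(q(\xi)-q(\xi_1)\big)B(r_2,r_3)=B(Sr_2,r_3)+B(r_2,Sr_3).
\end{equation}

\smallskip
\noindent\textbf{First step}: \textit{After subtracting a translation if $k=1$, $S$ vanishes on $\ker\sigma$.}

Suppose that (A) holds. Then \eqref{Brel} for $(\g_2,\g_3)$ gives $q(\xi)=\sum q(\xi_j)$. By Lemma \ref{eval}(b) we may assume that $q=0$. Let $v=S(\xi_2)r_2$, with $r_2\in\xi_2^\perp$. Then \eqref{Brel} gives $B(v,\g_3)=0$. Apply this also to the triples obtained by the rotations that fix $\xi_2$. These act on $\xi_2^\perp$ by $v\mapsto v+s\,\xi_2\times v$, $s\in\C$, so $B(\xi_2\times v,\g_3)=0$ too. But $\xi_2\times v$ is a multiple of $\g_2$, so it is zero by (A). Then $v$ is a multiple of $\g_2$, and $v=0$ for the same reason.

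Suppose that (B) holds. Then \eqref{Brel} for $(\tw_2,\tw_3)$ gives $q(\xi)=q(\xi_1)+q'(\xi_2)+q'(\xi_3)$. By Lemma \ref{eval}(b) we may assume that $q=q'=0$. So $Sr=\frac12\nu(\xi)\,\xi\times r$ on $\ker\sigma(\xi)$, with $\nu\in\mathcal H_{k-1}$. We must show that $\nu=0$.

If $k=1$, then $\nu$ is constant, and $Sr=\frac\nu2\,\xi\times r+(\xi\cdot r)V$ for all $\xi,r$, with a constant vector $V$. Condition (i) says that
\[
\sigma S=a|\xi|^2S+b\,(V\cdot\xi)\,\xi\xi^T
\]
is symmetric, so $S$ is symmetric. Restricting the bilinear form of $S$ to $\xi^\perp$, for real $\xi$, we get $\nu=0$.

If $k\ge2$, we use three waves of type $\tw$, for which $S\tw_j=\nu(\xi_j)\g_j$. Let $B_1=B(\tw_2,\tw_3)$, and define $B_2,B_3$ by cyclic permutation. We claim that
\begin{equation}\label{nurel}
\nu(\xi_1)B_1+\nu(\xi_2)B_2+\nu(\xi_3)B_3=\nu(\xi)B_0,
\end{equation}
with $B_0$ independent of $S$. If $W$ is not exceptional, this is \eqref{double}, and $B_0=0$. If $W$ is exceptional, then \eqref{exc2} with $\delta_1=0$ shows that $|\xi|^2\Phi(\tw_1,\tw_2,\tw_3)$ has a limit $v$ at resonance. Since $\sigma\Phi=-N$ is bounded, $v\in\ker\sigma(\xi)$. So $Sv=\frac12\nu(\xi)\,\xi\times v$, and $\xi\times v$ is a multiple of $\xi$. Now multiply \eqref{pole} by $|\xi|^2$ and use \eqref{exc1} to obtain \eqref{nurel}.

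The functions $\nu$ that come from admissible symbols with $q=q'=0$ form an invariant subspace of the irreducible module $\mathcal H_{k-1}$. If this subspace were not zero, \eqref{nurel} would hold for every $\nu\in\mathcal H_{k-1}$. For $k\ge3$ this contradicts Lemma \ref{eval}(a), as $B_1\ne0$. For $k=2$ it forces $B_0=B_1=B_2=B_3$. This is false for non-exceptional $W$, where $B_0=0$. It is also false for exceptional $W$, where $B_1=b\,s_2s_3$ and $B_2=b\,s_1s_3$. Hence $\nu=0$.

\smallskip
\noindent\textbf{Second step}: \textit{If $S$ vanishes on $\ker\sigma$, then $S=Z\sigma$.}

On the cone, each row of $S$ is a multiple of $\xi^T$. Since $a|\xi|^2I=\sigma-b\,\xi\xi^T$, we can write
\[
S=V\xi^T+Z\sigma
\]
with $V$ and $Z$ polynomial. It suffices to show that $V=0$ on the cone, because $(a+b)|\xi|^2\xi^T=\xi^T\sigma$. By \eqref{invstat},
\begin{equation}\label{SPhi}
S(\xi)\Phi=-\frac{\xi\cdot N}{(a+b)|\xi|^2}\,V(\xi)-Z(\xi)N .
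\end{equation}
For complex waves the sum in \eqref{pole} is now zero, so \eqref{SPhi} is bounded and $\Psi\,V(\xi)=0$. If $W$ is not exceptional, then $V(\xi)=0$. The group $SO(3,\C)$ is transitive on nonzero null vectors, so this case is finished.

Let $W$ be exceptional. The pole in $S\sigma^{-1}+\sigma^{-1}S^*=0$ gives $V(\xi)\xi^T=\xi V(-\xi)^T$ on the cone. So $V=\pi(\xi)\,\xi$ there, with $\pi$ an odd form. After changing $Z$ we have $S=\pi\,\xi\xi^T+Z\sigma$.

Choose $v$ with $v\cdot\xi_1=1$, and take as first wave, over $\C[\varepsilon]/(\varepsilon^2)$,
\[
\hat\xi_1=\xi_1+\varepsilon v,\qquad\hat r_1=\xi_1-\Big(1+\frac{2a}b\Big)\varepsilon v .
\]
Here $|\hat\xi_1|^2=2\varepsilon$ and $\delta_1=-2a\varepsilon/b$, so indeed $\sigma(\hat\xi_1)\hat r_1=0$. Also $S(\hat\xi_1)\hat r_1=\delta_1\pi(\xi_1)\g_1$. In any product with $\delta_1$, the other factors may be evaluated at $\varepsilon=0$. By \eqref{SPhi} and Lemma \ref{exc}, the expression \eqref{pole} equals
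\[
-\frac{\delta_1}{(a+b)|\xi|^2}\big[\pi(\xi)\psi(\xi;r_2,r_3)-\pi(\xi_1)\psi(\xi_1;r_2,r_3)\big]\,\xi
\]
plus a bounded term. So the bracket vanishes at resonance. In case (A) take $r_j=\g_j$; both values of $\psi$ are then $2d_2s_1s_2s_3$. In case (B) take $r_j=\tw_j$; both are then $b\,s_2s_3$, since $\xi\cdot\xi_j=-s_j$. Thus $\pi(\xi)=\pi(\xi_1)$. An odd form has positive degree, so Lemma \ref{eval}(b), with $f_2=f_3=0$, gives $\pi=0$ on the cone.

For $k=1$, the equality $S=Z\sigma$ means that $S=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eval}]
The quadratic parametrization of the null conic identifies $\mathcal H_l$ with the binary forms of degree $2l$, an irreducible module. Our four vectors give four distinct points of the conic. These impose independent conditions when $2l\ge3$. For $l=1$, use the fact that $\xi_1,\xi_2,\xi_3$ is a basis. This proves (a).

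The quadruples in (b) form a submodule of $\mathcal H_l\otimes\C^4$. By Schur's lemma it equals $\mathcal H_l\otimes C$ for a subspace $C\subset\C^4$. Each element of $C$ is a relation among the four evaluations, so (a) gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
Add a fourth wave, with $\xi_4=-\xi$ and $r_4=\g_4$. Then $H_4=\xi\otimes\xi$ and $\xi_j\cdot\xi_4=s_j$. Write $\xi_{ij}=\xi_i+\xi_j$ and $N_{ij}=N(r_i,r_j)$. Since $\xi_{34}=-\xi_{12}$, formula \eqref{N2} gives $W_3(H_4,H_{12},H_3)=-\Phi(r_1,r_2)\cdot N_{34}$. So \eqref{N3} becomes
\[
\Psi=W_4(H_1,H_2,H_3,H_4)+\sum N_{34}\cdot\sigma(\xi_{12})^{-1}N_{12},
\]
where the sum runs over the three ways of splitting the waves into two pairs.

Each $\omega_j$ is a multiple of $\xi_j$. So, for $H=\chi\otimes\xi_{12}$, we have $\omega_1\cdot e\omega_2=\frac12\delta\,\omega_1\cdot\omega_2$. Then \eqref{W3pol} gives $N_{12}=\lambda_{12}\,\xi_{12}+t_{12}$, with
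\[
\lambda_{12}=\big(2b+\tfrac\beta2\big)\omega_1\cdot\omega_2-c\,e_1:e_2,\qquad t_{12}=\tfrac\beta2\,(e_1\omega_2+e_2\omega_1)\times\xi_{12}.
\]
As $t_{12}\perp\xi_{12}$, we get from \eqref{invstat}
\begin{equation}\label{amplitude}
\Psi=W_4(H_1,H_2,H_3,H_4)+\sum\Big(\frac{t_{12}\cdot t_{34}}{2a\,\xi_1\cdot\xi_2}-\frac{\lambda_{12}\lambda_{34}}{a+b}\Big).
\end{equation}
By \eqref{W4}, the terms without any $\omega_j$ add up to $d\sum(e_1:e_2)(e_3:e_4)$. Every other term contains at least two of the $\omega_j$. This proves the first two assertions.

Now let $d=0$, and take the waves $(\g_1,\tw_2,\tw_3,\g_4)$. The remaining terms of \eqref{amplitude} are the following.
\begin{itemize}
\item From $W_4$: $\ \frac\beta2s_1(s_2^2+s_3^2)-2c\,s_1^3$.
\item From $\lambda_{14}\lambda_{23}$: $\ \frac{c\,(4b+\beta)}{2(a+b)}\,s_1^3$.
\item From $t_{12}=\frac\beta2s_3\,\xi_1\times\xi_2$ and $t_{34}=\frac\beta2s_3\,\xi_4\times\xi_3$: $\ \frac{\beta^2}{8a}s_3(s_1^2-s_2^2)$.
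\item From $t_{13}$ and $t_{24}$, in the same way: $\ \frac{\beta^2}{8a}s_2(s_1^2-s_3^2)$.
\end{itemize}
There is no further term, since $t_{14}=0$. The last two add up to $\frac{\beta^2}{8a}(s_1s_2s_3-s_1^3)$, and $s_2^2+s_3^2=s_1^2-2s_2s_3$. The total is \eqref{GTT}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exc}]
For exceptional $W$ we have $W_3=b\,\delta|\omega|^2+\text{const}\cdot\delta^3$. A wave of type $\g$ has $\delta=\omega=0$, so the polarized $W_3$ vanishes when one argument is such a wave. If $r_1=\g_1$, then $H_{12}=H_{13}=0$ and all the cubic terms in \eqref{N3} vanish. By \eqref{W4exc}, the quartic term is $(\chi\cdot\xi)\,\psi(\xi_1;r_2,r_3)$. With \eqref{invstat} this gives \eqref{exc1}.

For \eqref{exc2}, put $\chi=\xi$ in \eqref{N3}. The matrix $\xi\otimes\xi$ has $\omega=0$ and $\delta=|\xi|^2$. So the cubic terms are multiples of $|\xi|^2$. Modulo $|\xi|^2$, the only argument of $W_4$ with a nonzero trace is $H_1$, and \eqref{W4exc} gives $\delta_1\psi(\xi;r_2,r_3)$.
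\end{proof}

\section{The list of conservation laws}\label{sec-list}

By Theorem \ref{point}, it remains to find the vector fields
\[
X=\zeta^0\partial_t+\zeta\cdot\partial_x+\eta\cdot\partial_u
\]
for which $\delta_XL$ is a null Lagrangian. In statics the first term is absent.

\begin{theorem}\label{list}
On any connected open subset of $\mathcal E$, the characteristics of conservation laws are exactly the functions \eqref{Qpoint} with $X$ in the span of the following fields.

\smallskip
\noindent{\rm(1)} In statics:
\begin{itemize}
\item the infinitesimal rigid motions of $x$ and those of $u$;
\item $p\,x\cdot\partial_x+(p-3)\,u\cdot\partial_u$, if $W$ has degree $p$;
\item the three special conformal fields in $x$, if $p=3$ and $w_1=0$;
\item the three special conformal fields in $u$, if $p=0$ and $w_0=0$.
\end{itemize}

\noindent{\rm(2)} In dynamics:
\begin{itemize}
\item the infinitesimal rigid motions of $x$ and those of $u$, the field $\partial_t$, and the three fields $t\,\partial_{u^\nu}$;
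\item $(5p-6)\,t\partial_t+(p+2)\,x\cdot\partial_x+(p-6)\,u\cdot\partial_u$, if $W$ has degree $p$;
\item $t^2\partial_t+t\,u\cdot\partial_u$, if $p=-2$.
\end{itemize}
\end{theorem}

Let $\mathcal N$ be the span of $1$ and the minors of $F$. A linear vector field on the space of $(x,u)$, with block matrix $M=(M_{ij})$, changes $W$ by
\[
\delta_MW=DW:(M_{21}+M_{22}F-FM_{11}-FM_{12}F)+W\tr(M_{11}+M_{12}F).
\]
This is an action of $\mathfrak{gl}(6)$, up to sign, and it preserves $\mathcal N$. We need the following result.

\begin{lemma}\label{linear}
If $\delta_MW\in\R W+\mathcal N$, then $M_{12}=M_{21}=0$, and the symmetric parts of $M_{11}$ and $M_{22}$ are scalar.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{list}]
The Euler--Lagrange expression of $\delta_XL$ is analytic in the derivatives of $u$. So if it vanishes on an open set, it vanishes for all $F\in\mathcal O$ and all velocities. At each fixed $(y,u)$, a first order null Lagrangian is a linear combination of $1$ and the minors of $Du$ \cite{BCO}. The elements of $\mathcal N$ invariant under $SO(3)\times SO(3)$ are the functions $w_0+w_1\det F$. Finally, $W\notin\mathcal N$ by \eqref{LH}.

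(1) At each point, $\delta_XL=\delta_MW$, where $M$ is the Jacobian matrix of $X$. By Lemma \ref{linear}, $\zeta=\zeta(x)$ and $\eta=\eta(u)$ are conformal Killing fields. Let $3f(x)$ and $3g(u)$ be their divergences. By Liouville's theorem $f$ and $g$ are affine, and they determine $X$ up to rigid motions. We have
\[
\delta_XL=(g-f)\,F:DW+3f\,W .
\]
If $W$ has no degree, this lies in $\mathcal N$ only for $f=g=0$. If $W$ has degree $p$, then
\[
\delta_XL=\big((3-p)f+p\,g\big)W+(g-f)(w_0+w_1\det F).
\]
This is a null Lagrangian if and only if $(3-p)f+p\,g=0$, $w_0\nabla g=0$ and $w_1\nabla f=0$. For $p\ne0,3$, the first condition makes $f$ and $g$ constant. For $p=3$ it says that $g=0$, and for $p=0$ that $f=0$. This gives the list.

(2) Put $v=u_t$. The function $\delta_XL$ is a polynomial in $v$, and minors are affine in $v$. The cubic part is $\frac12|v|^2\,\zeta^0_u\cdot v$, so $\zeta^0_u=0$. The part of degree zero is $\delta_MW+\zeta^0_tW$, with $M=\partial(\zeta,\eta)/\partial(x,u)$. By Lemma \ref{linear}, $\zeta_u=\eta_x=0$, and the symmetric parts of $\zeta_x$ and $\eta_u$ are scalars $f$ and $g$.

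The part of degree one is $v\cdot(F\zeta_t-\eta_t-DW\,\nabla\zeta^0)$. It is a combination of minors, so it is affine along the line $v=s\,r$, $F=I+s\,r\otimes\xi$. The coefficient of $s^2$ gives
\[
|r|^2\,\xi\cdot(\zeta_t-a\nabla\zeta^0)=b\,(r\cdot\xi)(r\cdot\nabla\zeta^0).
\]
Taking $r\perp\xi$ we get $\zeta_t=a\nabla\zeta^0$. Since $b\neq0$, it follows that $\nabla\zeta^0=\zeta_t=0$. So $\zeta^0=\zeta^0(t)$, $\zeta=\zeta(x)$ and $\eta=\eta(t,u)$.

The quadratic part vanishes if and only if $\zeta^0_t=2g+3f$. Hence $f$ is constant, $g=g(t)$, and $\eta=g(t)u+\Omega(t)u+\eta_0(t)$ with $\Omega$ antisymmetric. We are left with
\[
\delta_XL=-v\cdot\eta_t+(g-f)\,F:DW+(2g+6f)\,W .
\]
If $W$ has no degree, then $f=g=0$. If $W$ has degree $p$, then $(p+2)g=(p-6)f$, and the last two terms reduce to $(g-f)(w_0+w_1\det F)$. This is a null Lagrangian for every $g(t)$. In both cases, the remaining condition is that $v\cdot\eta_t$ be a null Lagrangian, that is, $\eta_{tt}+2\Omega_tv=0$. So $\Omega$ is constant, and $g$ and $\eta_0$ are affine in $t$. The function $g$ can be nonconstant only for $p=-2$. This gives the list.
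\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
The matrices in question form a Lie algebra $\mathfrak h$, which contains the block diagonal $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. Decompose $\mathfrak{gl}(6)$ under this subalgebra. If the lemma failed, $\mathfrak h$ would contain one of the following:
\begin{itemize}
\item[(a)] all of $\mathfrak{sl}(3)$ in one diagonal block;
\item[(b)] for some fixed $(s,t)\ne(0,0)$, all off-diagonal matrices with $M_{21}=sA$ and $M_{12}=tA^T$, where $A$ is arbitrary.
\end{itemize}

In case (a), $\mathfrak{sl}(3)$ acts on $\R W+\mathcal N$. By complete reducibility, it annihilates some element of the affine space $W+\mathcal N$. Near $I$, that element is a function of $\det F$. Then $\Lambda(r,\xi)=0$ for $r\perp\xi$, which contradicts $a>0$.

For case (b), consider first any $M\in\mathfrak h$ that preserves the plane $u=x$. In the coordinates $(x,u-x)$ it is block triangular; call its diagonal blocks $M_T$ and $M_N$. Put $\mathsf w(\epsilon)=W(I+\epsilon\,r\otimes\xi)$. On this line the off-diagonal block contributes to $\delta_MW$ a multiple of $\epsilon(\mathsf w-\epsilon\mathsf w')$, which has no $\epsilon^2$ term. Minors have none either. So the flow generated by $(r,\xi)\mapsto(M_Nr,-M_T^T\xi)$ preserves $\Lambda$ up to a factor.

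As a quadratic form in $r$, $\Lambda$ has determinant $a^2(a+b)|\xi|^6$. So $M_T$ has scalar symmetric part, and by symmetry so has $M_N$. Their antisymmetric parts $\Omega_T,\Omega_N$ change $\Lambda$ by $2b\,(r\cdot\xi)\,\xi\cdot(\Omega_N-\Omega_T)r$. This is odd under the exchange of $r$ and $\xi$, while $\Lambda$ is even. Hence $\Omega_N=\Omega_T$.

Now take $A$ antisymmetric in (b), and add the rotation $M_{22}=-(s+t)A$. The resulting matrix preserves the plane, with $M_T=-tA$ and $M_N=-sA$. So $s=t\ne0$. Next take $A\neq0$ symmetric and traceless. The matrix in (b) then preserves the plane, with $M_T=tA$. Its symmetric part is not scalar, a contradiction.
\end{proof}

\section{Examples}\label{examples}

\subsection{Standard materials}
Let $\mu>0$ and $3\lambda+2\mu>0$. The Saint Venant--Kirchhoff, compressible neo-Hookean and harmonic energies
\begin{gather*}
\tfrac\lambda8(|F|^2-3)^2+\tfrac\mu4|F^TF-I|^2,\qquad\tfrac\mu2|F|^2-\mu\log\det F+\tfrac\lambda2(\log\det F)^2,\\
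\mu|U-I|^2+\tfrac\lambda2(\tr U-3)^2
\end{gather*}
have $a=\mu$ and $b=\lambda+\mu>0$. None of them has a degree, as one sees by restricting \eqref{degree} to multiples of $I$. So each has exactly $12$ static and $16$ dynamic conservation laws. For the neo-Hookean material this holds although $(\mu|\xi|^2-\varrho\tau^2)^2$ divides $\det\sigma_F$ for every $F$.

\subsection{An exceptional material}
The energy $\frac a2|F|^2+\frac b2(\tr U-3)^2$ has $\beta=c=d_1=d_2=0$. So the most degenerate case of Section \ref{statics} does occur. This energy has no degree, and the numbers are again $12$ and $16$.

\subsection{Homogeneous energies}
The energy $|F|^3$ has $(a,b)=(3\sqrt3,\sqrt3)$, and $|F|^2(\det F)^{-2/3}$ has $(a,b)=(2,\frac23)$. Their degrees are $3$ and $0$, with $w_0=w_1=0$, so each has $16$ static laws. The energy $|F^{-1}|^2$ has $(a,b)=(2,4)$ and degree $-2$, so it has $18$ dynamic laws. The energy $|F|^4$ has $(a,b)=(12,8)$, and has $13$ static and $17$ dynamic laws.

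\subsection{The limiting cases}
Neither of the inequalities $a>0$, $b>0$ can be replaced by an equality. The energy $\frac12|F|^2$ has $b=0$. Its equations are linear, and every solution is a characteristic. An elastic fluid, for which $W$ is a function of $\det F$, has $a=0$. Every divergence free field $\zeta(x)$ then gives a dynamic conservation law.

\section{Conclusions and future work}\label{concl}

We have determined all local conservation laws, of every order, of three-dimensional isotropic elastostatics and elastodynamics, for each analytic stored energy with $a,b>0$. Apart from the scaling and conformal laws of energies that satisfy \eqref{degree}, they are the classical ones. The following cases are not covered by our results.
\begin{itemize}
\item Anisotropic materials. The reduction of Section \ref{reduction} uses isotropy very little, but the admissible symbols would have to be classified for other characteristic varieties.
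\item Incompressible materials, whose equations are not in the solved form used here.
\item Energies that are smooth but not analytic. Such an energy may be quadratic on an open set far from $I$, so a hypothesis at one state cannot suffice.
\end{itemize}

\appendix
\section{The trace of the stretch tensor}\label{app}

We prove \eqref{theta} with the quaternion description of the nearest rotation (see \cite{Ho}). For $\det F>0$, we have $\tr U=\max_{R\in SO(3)}\tr(R^TF)$. If $R$ is given by the unit quaternion $(q_0,q)$ and $F=I+H$, then
\[
\tr(R^TF)=(3+\delta)\,q_0^2+4q_0\,\omega\cdot q+q\cdot\big(2e-(1+\delta)I\big)q .
\]
So $3+\theta_1$ is the largest eigenvalue of this quadratic form. For small $H$ we can eliminate $q$ from the eigenvalue equation, and we obtain
\[
\theta_1=\delta+\omega\cdot\Big(I+\frac{\theta_1+\delta}{4}\,I-\frac e2\Big)^{-1}\omega .
\]
Thus $\theta_1=\delta+|\omega|^2+O(|H|^3)$. Substituting this back, the inverse matrix equals
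\[
I+\tfrac12(e-\delta I)+\tfrac14(e-\delta I)^2-\tfrac14|\omega|^2I+O(|H|^3),
\]
which gives \eqref{theta}.

\end{document}
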